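\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{remar}[theor]{Remark}
\newtheorem*{theorA}{Theorem A}
\newtheorem*{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\K}{K\"{a}hler\ }
\numberwithin{equation}{section}

\begin{document}
\title[Calabi's inhomogeneous Einstein metric]{Projectively induced multiples of Calabi's inhomogeneous Einstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1975 Calabi constructed a complete K\"ahler--Einstein metric $g_n$ on the tube over a ball of $\R^n$, which is not locally homogeneous for $n\geq 2$. We address the question whether some multiple of $g_n$ is projectively induced.

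We answer it in the affirmative for $n=2$ and $n=3$: every sufficiently large real multiple of $g_n$ is induced by an injective holomorphic map into $\CP^\infty$ (see Theorem \ref{main}). The main step is the continuation of the solution of Calabi's differential equation to a strip of the complex plane, with control of the argument of its derivative (see Theorem \ref{strip}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical problem of complex differential geometry is to decide which K\"ahler--Einstein manifolds can be realized as submanifolds of a projective space. Let $\CP^d$, $d\leq\infty$, carry the Fubini--Study form $\omega_{FS}=\frac{i}{2}\partial\bar\partial\log\|Z\|^2$. A \K metric is called \emph{projectively induced} when its \K form is the pull-back of $\omega_{FS}$ by a holomorphic map, which is then said to be a \emph{\K immersion}.

For finite $d$ the picture is rigid. Compact Einstein submanifolds have positive scalar curvature \cite{Hu}, and they are conjectured to be homogeneous. This has recently been proved for surfaces \cite{CL} and for threefolds \cite{Lee}. For $d=\infty$ homogeneity fails. Loi and Zedda \cite{LZ} found complete nonhomogeneous Einstein submanifolds of $\CP^\infty$ among Cartan--Hartogs domains, and further examples appear in \cite{HWZ}. These metrics have explicit potentials built from Bergman kernels, so that Calabi's criterion \cite{Cal53} can be checked by expanding a power series.

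The classical example of a complete nonhomogeneous K\"ahler--Einstein metric is of a different nature. It is defined by the problem
\begin{equation}\label{ode}
\Big(\frac{y'}{r}\Big)^{n-1}y''=e^{y},\qquad y(0)=y'(0)=0,\quad y''(0)=1,
\end{equation}
whose solution is not known in closed form for $n\geq2$.

\begin{theorA}[Calabi \cite{Cal75}; see also \cite{Wo}]
Problem \eqref{ode} has an even real analytic solution $y$ on a bounded interval $(-R,R)$, $R=R_n$, and $y(r)\to+\infty$ as $r\to R$. On the tube
$$M_n=\{z\in\C^n\ |\ |z+\bar z|<R\}$$
the form $\omega_n=\frac i2\partial\bar\partial\, y(|z+\bar z|)$ defines a complete K\"ahler--Einstein metric $g_n$ with negative scalar curvature. For $n\geq 2$ this metric is not locally homogeneous.
\end{theorA}

For $n=1$ one has $y=-2\log\cos(r/\sqrt2)$. Then $(M_1,g_1)$ is a hyperbolic disc, and all its multiples are projectively induced. For $n\geq 2$, immersions of Calabi's tubes into complex space forms are discussed in the monograph \cite[Chapter 7]{LZbook} and in the recent paper of Caib\u{a}r, Loi and Mossa \cite{CLM}, which is the closest earlier work. These authors exclude finite dimensional projective targets for every multiple of $g_n$ (this also follows from \cite{Sa}). They consider the set $S_n$ of those $c>0$ for which $cg_n$ is locally projectively induced, and they obtain obstructions for small $c$. One is thus led to the following:

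\begin{quest}
Let $n\geq2$. Is some multiple of $g_n$ projectively induced? In other words, is $S_n$ nonempty?
\end{quest}

We know of no earlier affirmative answer in any dimension. Our main result gives one for surfaces and threefolds, in the strong form that $S_n$ contains a half-line.

\begin{theor}\label{main}
Let $n=2$ or $n=3$. There exists $c_0>0$ such that, for every real $c\geq c_0$, the manifold $(M_n,cg_n)$ admits an injective \K immersion into $\CP^\infty$.

More precisely, there is a positive continuous function $p_c$ on $\R^n$ with
\begin{equation}\label{laplace}
e^{cy(|x|)}=\int_{\R^n}e^{x\cdot\xi}\,p_c(\xi)\,d\xi,\qquad |x|<R,
\end{equation}
and the immersion sends $z$ to the line spanned by $\xi\mapsto e^{z\cdot\xi}$ in $L^2(\R^n,p_c\,d\xi)$.
\end{theor}

Calabi's diastasis function of $g_n$ is obtained by evaluating $y$ at complex arguments. A formula like \eqref{laplace} forces $e^{cy}$ to be holomorphic on the whole strip
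$$\Sigma=\{r\in\C\ |\ |\re r|<R\}.$$
This is the real difficulty. Equation \eqref{ode} is nonlinear, and its complex solutions have movable singularities: they blow up at some points, and they branch where $y'$ vanishes. Our second result shows that for $n=2,3$ none of these lies in $\Sigma$.

\begin{theor}\label{strip}
Let $n=2$ or $n=3$. The solution $y$ of \eqref{ode} extends holomorphically to $\Sigma$, and the extension has the following properties:
\begin{itemize}
\item[(i)] $\im y'(r)>0$ whenever $\im r>0$;
\item[(ii)] the function $(R^2-r^2)^{n+1}e^{y(r)}$ is bounded on $\Sigma$, and it has a positive limit as $r\to R$ within $\Sigma$.
\end{itemize}
\end{theor}

The proof of Theorem \ref{strip} requires no numerical information on $y$ or $R$. We widen the strip gradually, and show that the arguments of $e^y$ and of $(y')^{n+1}e^{-y}$ can never reach the ends of the interval $(0,(n+1)\pi/2)$ in the first quadrant. Reasoning at a point of first contact is familiar from geometric function theory (see \cite{Ja}, \cite{MM}).

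To pass from Theorem \ref{strip} to Theorem \ref{main} we use the saddle point method for densities \cite{Da}, made uniform up to the boundary of the ball. This step is an analogue, for tubes, of the theorem of Catlin and D'Angelo \cite{CD} that on a compact manifold a strict Cauchy--Schwarz inequality makes high powers of a positive Hermitian algebraic metric projectively induced.

Our argument does not apply for $n\geq4$ (see Remark \ref{limit}), and we make no claim in those dimensions.

Section 2 contains a sufficient condition, valid in every dimension, for the large multiples of a metric on a tube to be projectively induced (Lemma \ref{key}). Theorem \ref{strip} is proved in Section 3 and Theorem \ref{main} in Section 4.

\section{Projectively induced metrics on tubes}

Throughout the paper we put $N=n+1$, and $z\cdot z'=\sum_j z_jz'_j$ denotes the complex bilinear product. In this section $R>0$ is arbitrary, $B=\{x\in\R^n\ |\ |x|<R\}$ and $\mathcal T=B+i\R^n$. We first recall how a Laplace transform produces a \K immersion.

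\begin{lem}\label{immersion}
Let $\varphi:B\to\R$ be smooth with positive definite Hessian, and let $c>0$. Assume that $e^{c\varphi(x)}=\int_{\R^n}e^{x\cdot\xi}p(\xi)\,d\xi$ on $B$, where $p$ is positive and continuous. Put $e_z(\xi)=e^{z\cdot\xi}$. Then $z\mapsto[e_z]$ is an injective holomorphic immersion of $\{z\ |\ z+\bar z\in B\}$ into the projective space of $L^2(\R^n,p\,d\xi)$, and it pulls $\omega_{FS}$ back to $c\,\frac i2\partial\bar\partial\varphi(z+\bar z)$.
\end{lem}

\begin{proof}
We have $\|e_z\|^2=e^{c\varphi(z+\bar z)}$, so $z\mapsto e_z$ is locally bounded. Its scalar product with any continuous compactly supported function is holomorphic in $z$. Hence $z\mapsto e_z$ is holomorphic. The formula for $\|e_z\|^2$ gives the pull-back of $\omega_{FS}$. This form is positive, so the map is an immersion. Finally, $e_z$ and $e_{z'}$ are proportional only if $z=z'$.
\end{proof}

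The next lemma reduces the existence of $p$ to properties of a function of one complex variable.

\begin{lem}\label{key}
Let $n\geq1$, and let $y$ be an even holomorphic function on $\Sigma$ which is real, with $y''>0$, on $(-R,R)$. Assume that $y$ satisfies (i) and (ii) of Theorem \ref{strip}. Then for every sufficiently large $c$ there is a positive continuous function $p_c$ for which \eqref{laplace} holds.
\end{lem}

\begin{proof}
\emph{Step 1: definition of $p_c$.}
Let $z=x+it\in\mathcal T$ and $r^2=z\cdot z$. Then
$$2(\re r)^2=|r^2|+\re r^2\leq |z|^2+|x|^2-|t|^2=2|x|^2 .$$
So $r\in\Sigma$, and since $y$ is even, $\varphi(z)=y(r)$ is a well defined holomorphic function on $\mathcal T$. On $B$ it equals $y(|x|)$ and has positive definite Hessian.

By (i) and the symmetry $y(\bar r)=\overline{y(r)}$, we have $\re y(r)\leq y(\re r)$, with equality only for real $r$. Moreover $y(\re r)\leq y(|x|)$, with equality only if $|\re r|=|x|$. If both equalities hold, then $z\cdot z=|x|^2$, so that $t=0$. Therefore
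\begin{equation}\label{ridge}
\re\varphi(x+it)<\varphi(x)\qquad (x\in B,\ t\neq0).
\end{equation}

Put $\delta(z)=R^2-z\cdot z$ and $h=\delta^Ne^{\varphi}$. By (ii), $h$ is bounded on $\mathcal T$ and tends to a positive constant as $\delta(z)\to0$. In particular $h$ has a positive lower bound on $B$. Since $\re\delta(x+it)=\delta(x)+|t|^2$, we get
$$|e^{\varphi(x+it)}|\leq C\,(\delta(x)+|t|^2)^{-N}.$$
Hence for $c\geq1$ we can define
\begin{equation}\label{density}
p_c(\xi)=\frac1{(2\pi)^n}\int_{\R^n}e^{c\varphi(x+it)-\xi\cdot(x+it)}\,dt .
\end{equation}
By Cauchy's theorem the integral does not depend on $x\in B$. The function $p_c$ is continuous, and the substitution $t\mapsto -t$ shows that it is real. Replacing $x$ by $x+\varepsilon\xi/|\xi|$ in \eqref{density}, we see that $e^{x\cdot\xi}p_c(\xi)$ decays exponentially. So Fourier inversion gives \eqref{laplace}. It remains to prove that $p_c>0$ for large $c$.

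\smallskip
\emph{Step 2: rescaling.}
For $x\in B$ set
$$L_x=\Big(\frac{2}{\delta(x)}I+\frac4{\delta(x)^2}\,xx^{T}\Big)^{-1/2},\qquad \ell_x=\frac{2}{\delta(x)}L_xx .$$
Then $\frac{2}{\delta(x)}L_x^2+\ell_x\ell_x^T=I$. Hence $|\ell_x|<1$ and
\begin{equation}\label{delta}
\delta(x+L_x\zeta)=\delta(x)P_{\ell_x}(\zeta),\qquad P_\ell(\zeta)=\tfrac12\big[(1-\ell\cdot\zeta)^2+1-\zeta\cdot\zeta\big].
\end{equation}
For $|\ell|\leq1$ and $\eta,\tau\in\R^n$ a direct computation gives
\begin{equation}\label{P}
\re P_\ell(\eta+i\tau)\geq\tfrac12(1-|\eta|^2),\qquad |P_\ell(i\tau)|^2\geq1+|\tau|^2 .
\end{equation}
Let $\mathcal U=\{\zeta\in\C^n\ |\ |\re\zeta|<1\}$. By \eqref{delta} and the first inequality with $\tau=0$, the map $\zeta\mapsto x+L_x\zeta$ sends $\mathcal U$ into $\mathcal T$. So
$$F_x(\zeta)=\varphi(x+L_x\zeta)-\varphi(x)$$
is holomorphic on $\mathcal U$, and
\begin{equation}\label{expF}
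e^{F_x(\zeta)}=\frac{h(x+L_x\zeta)}{h(x)}\,P_{\ell_x}(\zeta)^{-N}.
\end{equation}
By the second inequality in \eqref{P}, there is a constant $C_1$, independent of $x$, such that
\begin{equation}\label{tail}
\re F_x(i\tau)\leq C_1-\tfrac N2\log(1+|\tau|^2)\qquad(\tau\in\R^n).
\end{equation}

We claim that every sequence $x_j\in B$ has a subsequence along which $F_{x_j}$ converges locally uniformly on $\mathcal U$ to a function $F$ such that
\begin{equation}\label{limitF}
H:=D^2F(0)\ \text{is positive definite},\qquad \re F(i\tau)<0\ \text{ for }\tau\neq0 .
\end{equation}
If a subsequence of $x_j$ converges to a point $x\in B$, take $F=F_x$ and use \eqref{ridge}. Otherwise $\delta(x_j)\to0$, and we may assume that $\ell_{x_j}\to\ell$. By \eqref{delta}, $\delta(x_j+L_{x_j}\zeta)\to0$ locally uniformly, so the quotient in \eqref{expF} tends to $1$. Since $F_{x_j}(0)=0$, the limit is $F=-N\log P_\ell$. Here $H=NI$, and the second condition in \eqref{limitF} follows from \eqref{P}. This proves the claim.

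\smallskip
\emph{Step 3: positivity.}
By (ii), $y\to+\infty$ at $R$. Hence $y'$ increases from $0$ to $+\infty$ on $[0,R)$, and every $\xi\in\R^n$ equals $c\nabla\varphi(x)$ for some $x\in B$. Using this $x$ in \eqref{density} and substituting $t=L_x\tau$, we find that $p_c(\xi)$ is a positive multiple of
$$I(c,x)=\int_{\R^n}\exp\Big(c\big[F_x(i\tau)-i\tau\cdot\nabla F_x(0)\big]\Big)d\tau .$$
Suppose, by contradiction, that $I(c_j,x_j)\leq0$ for sequences $c_j\to\infty$ and $x_j\in B$. Pass to a subsequence as in Step 2 and write $F_j=F_{x_j}$. The vectors $\nabla F_j(0)$ are real, and near $\tau=0$
\begin{equation}\label{taylor}
F_j(i\tau)-i\tau\cdot\nabla F_j(0)=-\tfrac12\,\tau\cdot H_j\tau+O(|\tau|^3),
\end{equation}
where $H_j\to H$ and the error is uniform in $j$. There is $\varepsilon>0$ such that, for large $j$,
$$\re F_j(i\tau)\leq-\varepsilon\log(1+|\tau|^2)\qquad(\tau\in\R^n).$$
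Indeed, this follows from \eqref{taylor} for small $|\tau|$, from \eqref{tail} for large $|\tau|$, and from \eqref{limitF} and uniform convergence in the remaining compact range.

Now substitute $\tau=\sigma/\sqrt{c_j}$. By \eqref{taylor} the integrand tends pointwise to $e^{-\sigma\cdot H\sigma/2}$. As soon as $c_j\geq n/\varepsilon$, its modulus is at most
$$(1+|\sigma|^2/c_j)^{-\varepsilon c_j}\leq(1+\varepsilon|\sigma|^2/n)^{-n},$$
which is integrable. By dominated convergence
$$c_j^{n/2}I(c_j,x_j)\longrightarrow(2\pi)^{n/2}(\det H)^{-1/2}>0,$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{strip}}

In this section $n\in\{2,3\}$, $y$ is the solution of \eqref{ode}, and $r=x+it$ is a complex number. Put $w=y'$, so that
\begin{equation}\label{system}
y'=w,\qquad w'=\frac{r^{n-1}e^y}{w^{n-1}} .
\end{equation}
This system is holomorphic wherever $w\neq0$. Our main tool is the function
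$$Q=w^Ne^{-y}.$$
By \eqref{system} it satisfies $Q'=w(Nr^{n-1}-Q)$, that is,
\begin{equation}\label{G}
G:=\frac{Q'}{Q}=N\frac{w'}{w}-w=w\Big(\frac{Nr^{n-1}}{Q}-1\Big).
\end{equation}

On $(0,R)$ we have $w>0$ and $w'>0$, because $(w^n)'=nr^{n-1}e^y$. Moreover $(w^N)'=Nr^{n-1}(e^y)'$, whence
\begin{equation}\label{Qreal}
Q(x)=e^{-y(x)}\int_0^xNs^{n-1}\,d\big(e^{y(s)}\big),\qquad 0<Q(x)<Nx^{n-1}\qquad(0<x<R).
\end{equation}
In particular $G>0$ on $(0,R)$.

We begin with the behaviour of $y$ near the imaginary axis and for large $t$.

\begin{lem}\label{far}
The function $y$ continues holomorphically along the imaginary axis. There it has the form $y(it)=-u(t)$, where $u$ is real and $u',u''>0$ for $t>0$. Moreover, there are $\rho,\kappa,T>0$ such that $y$ continues to a neighbourhood of $\{|x|\leq R,\ t\geq T\}$ and, uniformly on this set,
\begin{equation}\label{asym}
w=i\rho+O(e^{-\kappa t}),\qquad r^{n-1}e^y=O(e^{-\kappa t}).
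\end{equation}
\end{lem}

\begin{proof}
Near $t=0$ the function $u(t)=-y(it)=t^2/2+\cdots$ is real and solves $((u')^n)'=nt^{n-1}e^{-u}$. As long as this solution exists for $t>0$, the derivative $u'$ is positive and increasing, $u\geq0$, and so $u'\leq t$. Hence it exists for all $t>0$, and $w(it)=iu'(t)\neq0$.

Since $u(t)\geq u'(1)(t-1)$, we have $t^{n-1}e^{-u}=O(e^{-\kappa t})$ for some $\kappa>0$. So $u'$ has a finite limit $\rho>0$, and \eqref{asym} holds on the imaginary axis.

Put $E=r^{n-1}e^y$. Then
$$w'=Ew^{1-n},\qquad E'=\Big(w+\frac{n-1}{r}\Big)E .$$
For large $t$, solve \eqref{system} along the radii of the disc $|r-it|\leq2R$. As long as $|w-i\rho|\leq\rho/2$, Gronwall's inequality gives $|E|\leq C|E(it)|$, and then $|w-w(it)|\leq C|E(it)|$, with $C$ independent of $t$. Thus for large $t$ the bound $|w-i\rho|<\rho/2$ persists on the whole disc. The solution is therefore holomorphic on this disc, and it satisfies \eqref{asym}. The continuations to different discs agree, since they agree on the imaginary axis.
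\end{proof}

For $0<a\leq R$ let $\Omega_a=\{0<x<a,\ t>0\}$. If $y$ is holomorphic on the strip $|x|<a$ and $w$ has no zeros in $\Omega_a$, we define on $\Omega_a$
$$\theta=\arg r\in(0,\pi/2),\qquad \phi=\arg w,\qquad Y=\im y,\qquad A=N\phi-Y .$$
Here $\phi$ is the continuous branch which is close to $\theta$ near the origin, where $w=r+O(r^3)$. Thus $A$ is an argument of $Q$. The boundary values are $Y=A=0$ on $(0,a)$, and $Y=0$, $A=N\pi/2$ on the positive imaginary axis. By the Cauchy--Riemann equations,
\begin{equation}\label{CR}
\begin{gathered}
\partial_xY=\im w,\qquad \partial_tY=\re w,\qquad \partial_t^2Y=-\im w',\\
\partial_xA=\im G,\qquad \partial_tA=\re G .
\end{gathered}
\end{equation}
From \eqref{asym} we obtain, as $t\to\infty$ and uniformly for $0\leq x\leq R$,
\begin{equation}\label{asym2}
\phi=\frac\pi2+O(e^{-\kappa t}),\qquad Y=\rho x+O(e^{-\kappa t}),\qquad A=\frac{N\pi}2-\rho x+O(e^{-\kappa t}).
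\end{equation}

We say that $a\in(0,R]$ is \emph{admissible} if $y$ extends holomorphically to the strip $|x|<a$, $w$ has no zeros in $\Omega_a$, and
\begin{equation}\label{box}
0<Y<\frac{N\pi}{2},\qquad 0<A<\frac{N\pi}{2}
\end{equation}
on $\Omega_a$. In that case $\phi=(A+Y)/N\in(0,\pi)$. Hence
\begin{equation}\label{mono}
\im w>0\ \text{ and }\ \partial_t\re y=-\im w<0\quad\text{on }\Omega_a .
\end{equation}
Because of the symmetries $y(-r)=y(r)$ and $y(\bar r)=\overline{y(r)}$, it is always enough to extend $y$ in the closed first quadrant. Our aim is to show that $R$ is admissible.

\begin{lem}\label{start}
Every sufficiently small $a>0$ is admissible.
\end{lem}

\begin{proof}
By Lemma \ref{far}, $y$ is holomorphic on some strip $|x|<a$, and $w$ vanishes there only at the origin.

Near the origin, $y$ and $\log(w/r)$ are power series in $r^2$ with real coefficients. Therefore
$$Y=\big(\tfrac12+o(1)\big)|r|^2\sin2\theta,\qquad A=N\theta+O(|r|^2\sin2\theta).$$
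Since $\sin 2\theta\leq2\min(\theta,\pi/2-\theta)$, there is $t_1>0$ such that \eqref{box} holds in the open first quadrant for $|r|<2t_1$.

At $r=it$, $t>0$, we have $\im w=u'>0$ and, by \eqref{G}, $\im G=-Nu''/u'-u'<0$. As $t\to\infty$, $w\to i\rho$ and $G\to-i\rho$ uniformly in $x$. So for small $a$ the functions $\partial_xY$ and $-\partial_xA$ are positive and bounded on $\{0\leq x\leq a,\ t\geq t_1\}$. Starting from the values $Y=0$ and $A=N\pi/2$ at $x=0$, we obtain \eqref{box} for $t\geq t_1$, after decreasing $a$. If also $a<t_1$, the two regions cover $\Omega_a$.
\end{proof}

In the next three lemmas $a<R$ is admissible and $\Gamma=\{a+it\ |\ t>0\}$. The assumption on $n$ enters through the inequalities
\begin{equation}\label{dim}
0<(n-1)\theta<\pi,\qquad 0<(n-1)\Big(\frac\pi2-\theta\Big)<\pi,\qquad \frac{n\pi}2\leq\frac{3\pi}2 .
\end{equation}

\begin{lem}\label{nobranch}
The function $y$ extends holomorphically across $\Gamma$, and $w\neq0$ on $\Gamma$.
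\end{lem}

\begin{proof}
Let $r_*\in\Gamma$. By \eqref{mono}, $|e^y|\leq e^{y(a)}$ on $\Omega_a$. Hence $(w^n)'=nr^{n-1}e^y$ is bounded on $\Omega_a$ near $r_*$, and so $w^n$ is Lipschitz there. It follows that $w$ is bounded and that $y$ is Lipschitz too. Thus $w^n$ and $y$ have finite limits at $r_*$. Denote by $y_*$, $Y_*$, $\theta_*$ the limits of $y$, $Y$, $\theta$.

If the limit of $w^n$ is not zero, then $w$ has a nonzero limit, because its set of limit values is finite and connected. In this case Cauchy's existence theorem for \eqref{system}, applied at points of $\Omega_a$ close to $r_*$, extends $y$ to a neighbourhood of $r_*$.

Suppose now that $w^n\to0$. Then
$$w^n=\big(nr_*^{n-1}e^{y_*}+o(1)\big)(r-r_*).$$
Write $r-r_*=\varepsilon e^{i\vartheta}$ with $\pi/2<\vartheta<3\pi/2$. Since a half-disc is connected, there is a fixed integer $k$ such that
$$n\phi=(n-1)\theta_*+Y_*+\vartheta-2\pi k+o(1)\qquad(\varepsilon\to0).$$
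Subtracting $nY/N$ we get
$$\frac nNA=\sigma+\vartheta-2\pi k+o(1),\qquad\text{where }\ \sigma=(n-1)\theta_*+\frac{Y_*}{N}.$$
By \eqref{box} and \eqref{dim} we have $0<\sigma<3\pi/2$ and $0<\frac nNA<3\pi/2$. Consequently
$$0\leq\sigma+\vartheta-2\pi k\leq\frac{3\pi}{2}\qquad\text{for all }\vartheta\in\Big(\frac\pi2,\frac{3\pi}2\Big).$$
Letting $\vartheta\to\pi/2$ gives $2\pi k\leq\sigma+\pi/2<2\pi$. Letting $\vartheta\to3\pi/2$ gives $2\pi k\geq\sigma>0$. No integer $k$ satisfies both.
\end{proof}

\begin{lem}\label{nocontact}
The strict inequalities \eqref{box} hold on $\Gamma$.
\end{lem}

\begin{proof}
By continuity they hold on $\Gamma$ in the weak form. Moreover $Y>0$ on $\Gamma$, because $Y=0$ for $x=0$ and $\partial_xY=\im w>0$ on $\Omega_a$.

Suppose that $Y=N\pi/2$ at a point of $\Gamma$. The restriction of $Y$ to $\Gamma$ has a maximum there. So by \eqref{CR} we have $\re w=0$ and $\im w'\geq0$. Since $w\neq0$ and $\phi\in[0,\pi]$, it follows that $\phi=\pi/2$. On the other hand, \eqref{system} gives
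\begin{equation}\label{argw}
\arg w'\equiv(n-1)(\theta-\phi)+Y\pmod{2\pi}.
\end{equation}
At our point the right-hand side equals $\pi+(n-1)\theta$, which lies in $(\pi,2\pi)$ by \eqref{dim}. Hence $\im w'<0$, a contradiction. Thus $0<Y<N\pi/2$ on $\Gamma$.

Suppose next that $A=0$ or $A=N\pi/2$ at a point of $\Gamma$. Modulo $2\pi$, the argument of $r^{n-1}/Q$ at that point is $(n-1)\theta$ in the first case. In the second case it is
$$(n-1)\theta-\frac{N\pi}2\equiv\pi-(n-1)\Big(\frac\pi2-\theta\Big).$$
In both cases \eqref{dim} shows that $Nr^{n-1}/Q-1$ lies in the open upper half-plane. So by \eqref{G},
\begin{equation}\label{argG}
G\neq0\quad\text{and $G$ has an argument in }(\phi,\phi+\pi).
\end{equation}

If $A=0$, the point is a minimum of $A$ on $\Omega_a\cup\Gamma$. Hence $\partial_tA=0$ and $\partial_xA\leq0$, that is, $G\in-i[0,\infty)$. But here $\phi=Y/N\in(0,\pi/2)$, so by \eqref{argG} the number $G$ is nonzero and has an argument in $(0,3\pi/2)$. This is a contradiction.

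If $A=N\pi/2$, the point is a maximum of $A$, and in the same way $G\in i[0,\infty)$. But here $\phi=\pi/2+Y/N\in(\pi/2,\pi)$, so $G$ is nonzero and has an argument in $(\pi/2,2\pi)$. This is again a contradiction.
\end{proof}

We must also exclude a contact at infinity.

\begin{lem}\label{infinity}
We have $\rho a<N\pi/2$.
\end{lem}

\begin{proof}
By Lemma \ref{nocontact} and \eqref{asym2}, $\rho a\leq N\pi/2$. Assume that equality holds. Then \eqref{asym2} and \eqref{argw} give, on $\Gamma$,
$$\arg w'\equiv\pi+(n-1)\theta+O(e^{-\kappa t}),\qquad\theta=\frac\pi2-\arctan\frac at .$$
For large $t$ we have $\sin((n-1)\theta)\geq a/t$, both for $n=2$ and for $n=3$. This dominates the error term, so $\im w'<0$. By \eqref{CR}, the function $t\mapsto Y(a+it)$ is then strictly convex for large $t$, and it tends to $N\pi/2$. A strictly convex function with a finite limit at $+\infty$ is larger than its limit. This contradicts Lemma \ref{nocontact}.
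\end{proof}

\begin{proof}[Proof of Theorem \ref{strip}]
Let $a$ be the supremum of the admissible numbers. It is positive by Lemma \ref{start}, and it is itself admissible. Suppose that $a<R$.

The function $y$ extends holomorphically, with $w\neq0$, across the real point $a$, across $\Gamma$ (Lemma \ref{nobranch}), and to the region $t\geq T$ (Lemma \ref{far}). By compactness it extends to a strip $|x|<a'$ with $a<a'<R$, and $w\neq 0$ on $\Omega_{a'}$. We check that \eqref{box} holds for $a\leq x<a'$ and $t>0$, if $a'$ is close enough to $a$.
\begin{itemize}
\item For large $t$ this follows from \eqref{asym2} and Lemma \ref{infinity}.
\item For small $t$, recall that $Y=A=0$ on the real axis near $a$. There $\partial_tY=w>0$ and $\partial_tA=G>0$, so $Y$ and $A$ are small and positive just above the axis.
\item For $t$ in the remaining compact interval it follows from Lemma \ref{nocontact} by continuity.
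\end{itemize}
Thus $a'$ is admissible, a contradiction. Hence $a=R$, and $y$ is holomorphic on $\Sigma$. Property (i) follows from \eqref{mono} for $x>0$, from Lemma \ref{far} for $x=0$, and from the identity $w(-\bar r)=-\overline{w(r)}$ for $x<0$.

We now prove (ii). Near $R$, within $\Sigma$, put $v=1/w$ and $q=Q/r^{n-1}$. By \eqref{system} and \eqref{G},
$$v'=-\frac1q,\qquad q'=\frac{N-q}{v}-(n-1)\frac qr .$$
Let first $r\to R$ along the real axis. Since $y\to+\infty$, formula \eqref{Qreal} shows that $q\to N$. Then $w^N=Qe^y\to\infty$, so $v\to0$ and $v/(R-r)\to1/N$.

Consider next the arcs $r=R-\varepsilon e^{i\vartheta}$, $|\vartheta|<\pi/2$, and put $V=v/\varepsilon$. Along them
$$\frac{dV}{d\vartheta}=\frac{ie^{i\vartheta}}q,\qquad \frac{dq}{d\vartheta}=-ie^{i\vartheta}\Big(\frac{N-q}{V}-\varepsilon(n-1)\frac qr\Big).$$
As $\varepsilon\to0$, the values of $(V,q)$ at $\vartheta=0$ tend to $(1/N,N)$. For $\varepsilon=0$ the solution with these initial values is $V=e^{i\vartheta}/N$, $q=N$, and the system is regular along it on $[-\pi/2,\pi/2]$. By continuous dependence on data and parameters, $(R-r)w\to N$ and $q\to N$ uniformly in $\vartheta$. Therefore
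$$(R-r)^Ne^y=\frac{\big((R-r)w\big)^N}{q\,r^{n-1}}\longrightarrow N^nR^{1-n}\qquad(r\to R,\ r\in\Sigma),$$
which gives the limit in (ii).

By symmetry, it remains to bound $(R^2-r^2)^Ne^y$ for $0\leq x<R$ and $t\geq0$. We have just seen that it is bounded on a half-disc $\{|r-R|\leq\varepsilon_0\}\cap\Sigma$. By \eqref{asym} it is bounded for $t\geq T$. Every other point lies on or vertically above the segment $[0,R-\varepsilon_0]$ or the arc $\{|r-R|=\varepsilon_0\}\cap\Sigma$. On these two sets $|e^y|$ is bounded, and $|e^y|$ decreases with $t$ by (i). This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The solution $y$ of \eqref{ode} is even and real, with $y''>0$, on $(-R,R)$. By Theorem \ref{strip} it satisfies all the hypotheses of Lemma \ref{key}. Hence there is $c_0$ such that, for every $c\geq c_0$, formula \eqref{laplace} holds with a positive continuous function $p_c$.

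Apply Lemma \ref{immersion} with $\varphi(x)=y(|x|)$. The space $L^2(\R^n,p_c\,d\xi)$ is separable and infinite dimensional, so an orthonormal basis identifies its projective space with $\CP^\infty$. The map $z\mapsto[e_z]$ is then an injective \K immersion of $(M_n,cg_n)$.
\end{proof}

\begin{remar}\rm
By \eqref{density} with $x=0$, the density $p_c$ is invariant under rotations. So the immersion is equivariant for the group $O(n)\ltimes i\R^n$ of isometries of $M_n$. Rotations act on $L^2(\R^n,p_c\,d\xi)$ by composition, and the translation $z\mapsto z+ib$ acts by multiplication by $e^{ib\cdot\xi}$.
\end{remar}

\begin{remar}\label{limit}\rm
The constant $c_0$ comes from a compactness argument, and we do not determine it. The restriction on the dimension is used only in Lemmas \ref{nobranch}, \ref{nocontact} and \ref{infinity}. These rest on the inequalities \eqref{dim}, which fail for $n\geq4$. Lemma \ref{key} holds for all $n$, so the conclusion of Theorem \ref{main} is valid in every dimension in which that of Theorem \ref{strip} is.
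\end{remar}

\end{document}
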